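# A SHORT PROOF OF THE CONVERGENCE THEOREM FOR LEAST SQUARES RECONSTRUCTION OF CONVEX BODIES

Claude

*Autonomous unpublished manuscript*

Gardner, Kiderlen and Milanfar proved that the least squares estimator of a convex body from noisy values of its support function is strongly consistent, and found its rates of convergence in the $L_2$ and Hausdorff metrics. We give a short, self-contained proof, valid in every dimension and with the same dependence on the noise level and the size of the body. The proof rounds a support function down to a maximum of affine functions with prescribed slopes. One elementary inequality bounds the rounding error, and one union bound controls the noise.

As a supplement, the rates for reconstruction from brightness functions are obtained without any theorem on the approximation of zonoids by zonotopes.

**1. Introduction.** Suppose that the support function of an unknown convex body in $\mathbb R^n$ is measured in $k$ directions, with independent Gaussian errors. Prince and Willsky [20] proposed fitting a polytope to such data by least squares. The main theorem of Gardner, Kiderlen and Milanfar ([13], Theorems 6.1 and 6.2) justifies this procedure. If the directions are evenly spread, the polytopes converge almost surely to the body. Under a stronger condition on the directions, the $L_2$ error is at most of order $k^{-2/(n+3)}$ for $n\le4$, $k^{-1/4}\log k$ for $n=5$ and $k^{-1/(n-1)}$ for $n\ge6$. Guntuboyina [15] showed that the first rate is minimax optimal. Kur, Rakhlin and Guntuboyina [17] showed that the last is, up to logarithms, the worst-case rate of least squares.

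The proof in [13] rests on two substantial results: Bronshtein's estimate [3] for the metric entropy of convex sets, and a general rate theorem of van de Geer [22], proved by chaining and peeling. Joining them requires a measurability lemma and a bound for local entropies. Further arguments with Voronoi cells, Blaschke's selection theorem and weak compactness of measures then lead to the stated metrics. The rate theorem can now be replaced by Chatterjee's theorem [6] and the entropy integral, at the price of using Gaussian concentration. The entropy of convex functions was studied further by Gao and Wellner [11].

The closest recent work is that of Wang [23] on convex regression with random design. Appendix C.1 there proves the entropy bound for convex functions directly, by quantizing values on a grid. The risk bounds use Moreau envelopes and an integral representation in high dimensions, and a separate localization argument in low dimensions. In that setting they also give the sharp logarithmic factor in the critical dimension.

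In Theorem 5.2 we prove the whole theorem of [13] from three short lemmas. The central one is Lemma 4.1. It replaces a support function by the largest of its affine minorants whose slopes lie in a fixed $2^{-j}$-net on a sphere and whose constant terms are multiples of $4^{-j}$. The arithmetic-geometric mean inequality shows that the error is at most $2\cdot4^{-j}$. This error bound also counts the rounded functions, since it leaves at most nine choices for each constant term at the next scale. No charts, smoothing or derivatives are involved.

We then insert the successive roundings directly into the least squares inequality. The three rates come from one geometric series, whose ratio is less than, equal to or greater than 1. From probability we use only the Gaussian tail bound, the Borel–Cantelli lemma and the strong law of large numbers. Local entropy, peeling, concentration of suprema, measurability conditions and selection theorems are not needed.

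Several of the underlying ideas are old. Nets on an enclosing sphere come from Dudley [9] and Bronshtein and Ivanov [4]. Counting quantized values goes back to Kolmogorov and Tikhomirov [16], and counting convex sets by successive refinement to Bronshtein [3], whose upper bound Lemma 4.1 reproves. The telescoping sum in Lemma 5.1 is classical chaining, and the treatment of its first term is akin to the offset method of Liang, Rakhlin and Sridharan [18]. Our contribution is the explicit rounding and the short direct proof that it permits.

Section 6 is not needed for the main theorem. It treats brightness functions, where we dispense with the zonotope approximation theorems of Bourgain and Lindenstrauss [2] and Matoušek [19] used in [13]. The last step there, from a projection body back to the body, uses the same published stability estimate as [13], and we claim no simplification of that step.

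**2. Notation and preliminaries.** Throughout, $n\ge2$ and $d=n-1$. We write $B$ and $S^{n-1}$ for the unit ball and unit sphere, and $\mathcal K^n$ for the class of nonempty compact convex sets in $\mathbb R^n$. The *support function* of $K\in\mathcal K^n$ is
$$h_K(u)=\max_{x\in K}x\cdot u,\qquad u\in S^{n-1}.$$
The inclusion $K\subset SB$ is equivalent to $\|h_K\|_\infty\le S$, and it implies that $h_K$ is $S$-Lipschitz. The Hausdorff and $L_2$ distances are
$$\delta(K,L)=\|h_K-h_L\|_\infty,\qquad \delta_2(K,L)=\|h_K-h_L\|_2 .$$

For $0<t\le2$, the area of the cap $C_t(u)=\{v\in S^{n-1}:\|u-v\|<t\}$ lies between two positive multiples of $t^d$ that depend only on $n$. Consequently, a maximal $t$-separated subset of $S^{n-1}$ is a $t$-net with $O(t^{-d})$ points.

Fix a sequence $(u_i)$ in $S^{n-1}$ and independent $N(0,\sigma^2)$ random variables $X_1,X_2,\dots$, where $\sigma>0$. Given $k$, we identify a function $f$ on $S^{n-1}$ with the vector $(f(u_1),\dots,f(u_k))$, write $X=(X_1,\dots,X_k)$, and equip $\mathbb R^k$ with
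$$\langle f,g\rangle_k=\frac1k\sum_{i=1}^kf_ig_i,\qquad |f|_k=\langle f,f\rangle_k^{1/2}.$$

The notation $a\lesssim b$ means that $a\le Cb$, where $C$ depends only on $n$ and $(u_i)$. A statement holds *eventually* if, almost surely, it holds for all $k$ beyond some threshold. The threshold may depend on the realization of the noise, on $n$, $\sigma$ and $(u_i)$, and on the radii named in the statement, but not otherwise on the convex sets. For instance, the strong law of large numbers shows that eventually
$$|X|_k\le2\sigma. \tag{1}$$

**3. Sequences of directions.** As in [13], we call $(u_i)$ *evenly spread* if for each $0<t<2$ there are $c(t)\in(0,1]$ and $N(t)$ such that, for $k\ge N(t)$, every cap of radius $t$ contains $u_i$ for at least $c(t)k$ indices $i\le k$. The *spread* of the first $k$ directions is
$$\Delta_k=\max_{u\in S^{n-1}}\min_{i\le k}\|u-u_i\|.$$
The following standard estimates provide every comparison of norms that we need.

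LEMMA 3.1. *Let $g$ be a $\Lambda$-Lipschitz function on $S^{n-1}$ and let $0<t\le1$. Then*
$$\|g\|_\infty\lesssim t^{-d/2}\|g\|_2+\Lambda t. \tag{2}$$
*If $(u_i)$ is evenly spread and $k\ge N(t)$, then*
$$\|g\|_\infty\le c(t)^{-1/2}|g|_k+\Lambda t. \tag{3}$$
*If $\Delta_k=O(k^{-1/d})$, then $(u_i)$ is evenly spread and*
$$\|g\|_2\lesssim|g|_k+\Lambda k^{-1/d}. \tag{4}$$

PROOF. On the cap of radius $t$ about a maximum point of $|g|$, we have $|g|\ge\|g\|_\infty-\Lambda t$. Integrating or summing $g^2$ over this cap gives (2) and (3).

Suppose that $\Delta_k=O(k^{-1/d})$. The closed caps of radius $\Delta_k$ about $u_1,\dots,u_k$ cover the sphere, and each has area $O(1/k)$. On the $i$th cap, $g^2\le2g(u_i)^2+2\Lambda^2\Delta_k^2$, and summing the integrals gives (4). Finally, let $0<s<2$. Once $\Delta_k<s/2$, those caps whose centers lie in $C_s(u)$ cover $C_{s/2}(u)$, so their number is at least a constant multiple of $s^dk$. □

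**4. Rounding of support functions.** For $j=0,1,\dots$, fix a $2^{-j}$-net $U_j$ in the sphere $2S^{n-1}$ with $O(2^{jd})$ points. Let $L\in\mathcal K^n$ with $L\subset B$. For $x\in U_j$, let $a_j(L,x)$ be the number
$$\max_{v\in S^{n-1}}\bigl(x\cdot v-h_L(v)\bigr)$$
rounded up to an integer multiple of $4^{-j}$. Define
$$T_jL(u)=\max_{x\in U_j}\bigl(x\cdot u-a_j(L,x)\bigr),\qquad u\in S^{n-1},$$
and let $\mathcal F_j$ be the set of all functions $T_jL$ obtained in this way.

LEMMA 4.1. *For all $j\ge0$ and $L\in\mathcal K^n$ with $L\subset B$,*
$$h_L-2\cdot4^{-j}\le T_jL\le h_L. \tag{5}$$
*Moreover, $\log|\mathcal F_j|=O(2^{jd})$, with a constant depending only on $n$.*

PROOF. The upper bound in (5) holds by the definition of $a_j$. For the lower bound, fix $u\in S^{n-1}$ and choose $p\in L$ with $p\cdot u=h_L(u)$. The ray from $p$ in the direction $u$ meets $2S^{n-1}$ at a point $p+tu$ with $t\ge1$. Choose $x=p+tu+w\in U_j$ with $\|w\|\le2^{-j}$. For every $v\in S^{n-1}$, we have $h_L(v)\ge p\cdot v$, so
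$$x\cdot v-h_L(v)\le\|tu+w\|\le\frac{t^2+\|tu+w\|^2}{2t}=t+u\cdot w+\frac{\|w\|^2}{2t}.$$
Since $t+u\cdot w=x\cdot u-h_L(u)$, maximizing over $v$ and rounding up gives
$$a_j(L,x)\le x\cdot u-h_L(u)+2\cdot4^{-j}.$$
This proves (5).

If $T_{j-1}L=T_{j-1}M$, then (5) gives $\|h_L-h_M\|_\infty\le8\cdot4^{-j}$, and hence $|a_j(L,x)-a_j(M,x)|\le8\cdot4^{-j}$ for each $x\in U_j$. Thus, once $T_{j-1}L$ is known, each $a_j(L,x)$ has at most nine possible values. It follows that
$$|\mathcal F_j|\le9^{|U_j|}\,|\mathcal F_{j-1}|.$$
Likewise $|\mathcal F_0|\le9^{|U_0|}$, because $\|h_L-h_M\|_\infty\le2$ for all $L,M\subset B$. Therefore $\log|\mathcal F_j|\le(|U_0|+\dots+|U_j|)\log9=O(2^{jd})$. □

**5. Convergence of the support function algorithm.** Algorithm NoisySupportLSQ of [13] receives the measurements
$$y_i=h_K(u_i)+X_i,\qquad i=1,\dots,k,$$
and returns a polytope $\hat P_k$ that minimizes $|y-h_L|_k$ over $L\in\mathcal K^n$. We use only the fact that $\hat P_k$ fits the data at least as well as $K$. With $g=h_{\hat P_k}-h_K$, this says that $|X-g|_k\le|X|_k$, or equivalently,
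$$|g|_k^2\le2\langle X,g\rangle_k. \tag{6}$$
The next lemma makes no assumption on the directions.

LEMMA 5.1. *Let $S\ge\sigma$. Eventually, whenever $K,L\in\mathcal K^n$ are contained in $SB$ and $g=h_L-h_K$ satisfies* (6), *we have*
$$|g|_k\lesssim\begin{cases}\sigma^{4/(n+3)}S^{(n-1)/(n+3)}k^{-2/(n+3)},&n=2,3,4,\\ (\sigma S)^{1/2}k^{-1/4}(\log k)^{1/2},&n=5,\\ (\sigma S)^{1/2}k^{-1/(n-1)},&n\ge6.\end{cases}$$

PROOF. Dividing the sets and the noise by $S$, we may assume that $\sigma\le S=1$. Put $s_j=\sigma(2^{jd}/k)^{1/2}$, and let $m\ge0$ be the least integer with $2^{m(d+4)}\ge k/\sigma^2$. Then
$$4^{-m}\le s_m\lesssim(\sigma^2/k)^{2/(d+4)}\qquad\text{and}\qquad2^{md}\ge k^{d/(d+4)}. \tag{7}$$

Let $\mathcal D_j$ be the set of differences of two members of $\mathcal F_j\cup\mathcal F_{j+1}$. By Lemma 4.1, $|\mathcal D_j|\le\exp(A2^{jd})$ for some $A=A(n)\ge1$. For fixed $f$, the variable $\langle X,f\rangle_k$ is centered Gaussian with variance $\sigma^2|f|_k^2/k$, so
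$$\Pr\bigl(|\langle X,f\rangle_k|>2\sqrt A\,s_j|f|_k\bigr)\le2\exp(-2A2^{jd}).$$
The sum of these probabilities over all $j\ge m$ and $f\in\mathcal D_j$ is at most
$$\sum_{j\ge m}2\exp(-2^{jd})\le4\exp(-k^{d/(d+4)}),$$
which is summable in $k$. Also, (1) gives $|\langle X,f\rangle_k|\le2\sigma|f|_k$. By the Borel–Cantelli lemma, we therefore have, eventually,
$$|\langle X,f\rangle_k|\lesssim\min\{s_j,\sigma\}\,|f|_k\qquad\text{for all }j\ge m\text{ and }f\in\mathcal D_j. \tag{8}$$

The rest of the proof is deterministic. By (5),
$$g=(T_mL-T_mK)+\sum_{j\ge m}(T_{j+1}L-T_jL)-\sum_{j\ge m}(T_{j+1}K-T_jK).$$
The first term belongs to $\mathcal D_m$ and differs from $g$ by at most $2\cdot4^{-m}\le2s_m$. The terms with index $j$ belong to $\mathcal D_j$ and are at most $2\cdot4^{-j}$ in absolute value. Hence (6) and (8) give
$$|g|_k^2\lesssim s_m(|g|_k+s_m)+\Sigma,\qquad\text{where }\ \Sigma=\sum_{j\ge m}4^{-j}\min\{s_j,\sigma\}.$$
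Solving this quadratic inequality yields $|g|_k^2\lesssim s_m^2+\Sigma$.

The numbers $4^{-j}s_j=\sigma k^{-1/2}2^{j(d-4)/2}$ form a geometric progression. If $d\le3$, it decreases, so $\Sigma\lesssim4^{-m}s_m\le s_m^2$, and (7) gives the result. If $d\ge4$, we split the sum at $2^{jd}=k$ to obtain
$$\Sigma\lesssim\sigma k^{-1/2}\sum_{j\ge0:\,2^{jd}\le k}2^{j(d-4)/2}+\sigma k^{-2/d}\lesssim\begin{cases}\sigma k^{-1/2}\log k,&d=4,\\ \sigma k^{-2/d},&d\ge5.\end{cases}$$
In both cases, $s_m^2\lesssim k^{-4/(d+4)}$ is of smaller order than this bound as $k\to\infty$. □

We can now prove the main theorem. For $R>0$, put
$$r_k=\begin{cases}\sigma^{4/(n+3)}R^{(n-1)/(n+3)}k^{-2/(n+3)},&n=2,3,4,\\ (\sigma R)^{1/2}k^{-1/4}(\log k)^{1/2},&n=5,\\ R\,k^{-1/(n-1)},&n\ge6.\end{cases}$$

THEOREM 5.2. *Let $K$ be a convex body in $\mathbb R^n$, let $R\ge\sigma$ be such that $K\subset RB$, and let $\hat P_k$ be any output of Algorithm NoisySupportLSQ.*

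(i) *If $(u_i)$ is evenly spread, then $\delta(K,\hat P_k)\to0$ almost surely.*

(ii) *If $\Delta_k=O(k^{-1/(n-1)})$, then there is a constant $C=C(n,(u_i))$ such that, eventually,*
$$\delta_2(K,\hat P_k)\le Cr_k\qquad\text{and}\qquad\delta(K,\hat P_k)\le CR^{(n-1)/(n+1)}r_k^{2/(n+1)}.$$

PROOF. By Lemma 3.1, $(u_i)$ is evenly spread in both cases. Let $g=h_{\hat P_k}-h_K$. By (1) and (6), eventually $|g|_k\le4\sigma$, and so $|h_{\hat P_k}|_k\le5R$. Applying (3) to $h_{\hat P_k}$, with $\Lambda=\|h_{\hat P_k}\|_\infty$ and $t=1/2$, we find that eventually
$$K,\hat P_k\subset SB,\qquad\text{where }S=10\,c(1/2)^{-1/2}R.$$
Thus $g$ is $2S$-Lipschitz and satisfies the bound in Lemma 5.1.

In particular, $|g|_k\to0$ almost surely. By (3), $\limsup_k\|g\|_\infty\le2St$ for every $0<t\le1$, which proves (i).

Since $\sigma\le R$ and $S\lesssim R$, Lemma 5.1 gives $|g|_k\lesssim r_k$. Also $Rk^{-1/d}\le r_k$ for large $k$, so (4) gives $\|g\|_2\lesssim r_k$. Finally, let $t=(r_k/R)^{2/(n+1)}$, which is at most 1 for large $k$. Then (2) gives
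$$\|g\|_\infty\lesssim t^{-d/2}r_k+Rt=2Rt.$$
This proves (ii). □

Part (i) is Theorem 6.1 of [13]. Part (ii) contains all the estimates (38) and (39) in Theorem 6.2 of [13], where the stronger condition $R\ge2^{15/2}\sigma$ is imposed. For $n\le4$ the bounds coincide, and for $n\ge6$ ours omit a nonnegative term. For $n=5$ ours are smaller, since $r_k\le\sigma k^{-1/4}\log k$ as soon as $\log k\ge R/\sigma$.

**6. Convergence of the brightness function algorithm.** The *brightness function* $b_K(u)$ of a convex body $K$ is the $(n-1)$-dimensional volume of its projection on $u^\perp$. It is the support function of the *projection body* $\Pi K$. This body is an origin-symmetric *zonoid*, that is, a set $Z$ with
$$h_Z=\int_{S^{n-1}}\varphi_v\,d\mu(v),\qquad\varphi_v(u)=|u\cdot v|, \tag{9}$$
for some finite Borel measure $\mu$. Every such zonoid with interior points is the projection body of a unique origin-symmetric convex body. When $n=2$ and $K=-K$, the body $\Pi K$ is $2K$ rotated through a right angle. These facts can be found in [12], Chapter 4.

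Algorithm NoisyBrightLSQ of [13] receives $y_i=b_K(u_i)+X_i$, where $K$ is origin symmetric. It finds a minimizer $\hat Z_k$ of $|y-h_Z|_k$ among origin-symmetric zonoids, and returns the origin-symmetric body $\hat Q_k$ with $\Pi\hat Q_k=\hat Z_k$. To pass from $\hat Z_k$ to $\hat Q_k$, we use the following theorem of Bourgain and Lindenstrauss [1] and, for $n=3$, Campi [5]; see [14], Theorem 5.5.7.

PROPOSITION 6.1. *Let $n\ge3$ and $0<b<2/(n(n+4))$. If $K$ and $L$ are origin-symmetric convex bodies that contain $r_0B$ and lie in $R_0B$, where $0<r_0<R_0$, then*
$$\delta(K,L)\le C(b,n,r_0,R_0)\,\delta_2(\Pi K,\Pi L)^b.$$

For zonoids, a single orthogonal projection can replace the telescoping sum. This device is used for the Lasso in [7], and related subspaces appear in [8]. The net in the next proof is a weak form of Lemma 6 of [19] (see also [21]), obtained by Dudley's sampling argument [10].

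LEMMA 6.2. *For $0<t\le1/2$, there is a subspace $E$ of $\mathbb R^k$ with $\dim E\lesssim(t^{-1}\log(1/t))^d$ such that every $\varphi_v$ is within $|\cdot|_k$-distance $O(t^{3/2})$ of $E$.*

PROOF. Let $\varepsilon_v(u)$ be $1$ if $u\cdot v\ge0$ and $-1$ otherwise. Let $\nu$ be the average of the uniform probability measure on $S^{n-1}$ and the empirical measure of $u_1,\dots,u_k$. Put $\rho(v,w)=\nu\{\varepsilon_v\ne\varepsilon_w\}$, and note that $\rho(v,w)\ge\|v-w\|/(2\pi)$.

Suppose that $W\subset S^{n-1}$ consists of $q\ge2$ points at mutual $\rho$-distances greater than $t$. Draw $l=\lceil2t^{-1}\log q\rceil$ independent points from $\nu$. Two given functions $\varepsilon_w$, $w\in W$, agree at all these points with probability at most $e^{-tl}\le q^{-2}$. Hence some sample distinguishes all $q$ functions. Since $l$ hyperplanes through the origin determine $O(l^d)$ sign patterns, $q\lesssim(t^{-1}\log q)^d$, and therefore $q\lesssim(t^{-1}\log(1/t))^d$.

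Take $W$ maximal, and let $E$ be spanned by the functions $u\mapsto\varepsilon_w(u)(u\cdot z)$ with $w\in W$ and $z\in\mathbb R^n$. Then $\dim E\le n|W|$. Given $v$, choose $w\in W$ with $\rho(v,w)\le t$. The function $\varphi_v(u)-\varepsilon_w(u)(u\cdot v)$ vanishes at $u_i$ unless $\varepsilon_v(u_i)\ne\varepsilon_w(u_i)$. This happens for at most $2tk$ indices, and its value is then $2|u_i\cdot v|\le2\|v-w\|\le4\pi t$. □

Write $(u_i^*)=(u_1,-u_1,u_2,-u_2,\dots)$, and let $\kappa_d$ be the volume of the unit ball in $\mathbb R^d$.

THEOREM 6.3. *Let $K$ be an origin-symmetric convex body with $rB\subset K\subset RB$, where $r>0$ and $R'=\kappa_dR^d\ge\sigma$.*

(i) *If $(u_i^*)$ is evenly spread, then $\delta(K,\hat Q_k)\to0$ almost surely.*

(ii) *If $(u_i^*)$ has spread $O(k^{-1/d})$, then eventually*
$$\delta_2(\Pi K,\hat Z_k)\lesssim\begin{cases}\sigma^{4/5}R^{1/5}k^{-2/5},&n=2,\\ (\sigma R')^{1/2}k^{-(n+2)/(4n+2)}(\log k)^{n/2},&n=3,4,\\ R'k^{-1/(n-1)},&n\ge5.\end{cases} \tag{10}$$
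*Moreover, eventually $\delta(K,\hat Q_k)\lesssim\sigma^{8/15}R^{7/15}k^{-4/15}$ if $n=2$, and*
$$\delta(K,\hat Q_k)\le C(b,n,r,R,(u_i))\,\delta_2(\Pi K,\hat Z_k)^b \tag{11}$$
*if $n\ge3$ and $0<b<2/(n(n+4))$.*

PROOF. For even functions, the norm $|\cdot|_k$ for $(u_i)$ equals the norm $|\cdot|_{2k}$ for $(u_i^*)$, so Lemma 3.1 applies to them. Also, $g=h_{\hat Z_k}-h_{\Pi K}$ satisfies (6). The proof of Theorem 5.2 therefore applies with $\Pi K$, $\hat Z_k$ and $R'$ in place of $K$, $\hat P_k$ and $R$. It shows that $\hat Z_k\to\Pi K$ almost surely, and that eventually both sets lie in $SB$, where $S\lesssim R'$. It also gives all the assertions for $n=2$.

Let $n\ge3$. Take $E$ from Lemma 6.2 with $t=k^{-1/(2n+1)}$, and write $f^\perp$ for the component of $f$ orthogonal to $E$. Consider an orthonormal basis of $E$, together with the vectors $\varphi_v^\perp$ for $v$ in a $(1/k)$-net of size $O(k^d)$. By the Gaussian tail bound and the Borel–Cantelli lemma, eventually each of these $O(k^d)$ vectors $f$ satisfies
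$$|\langle X,f\rangle_k|\lesssim\lambda|f|_k,\qquad\text{where }\lambda=\sigma(k^{-1}\log k)^{1/2}.$$
Since $|\varphi_v^\perp-\varphi_w^\perp|_k\le\|v-w\|$, it follows from (1) that, for every $v\in S^{n-1}$,
$$|\langle X,\varphi_v^\perp\rangle_k|\lesssim\lambda t^{3/2}+\sigma/k\lesssim\lambda t^{3/2}.$$
Integrating (9) over the sphere shows that the measures representing $\Pi K$ and $\hat Z_k$ have mass $\lesssim R'$. Splitting $g$ in (6) as $(g-g^\perp)+g^\perp$, we obtain
$$|g|_k^2\lesssim\lambda(\dim E)^{1/2}|g|_k+\lambda R't^{3/2}.$$
Hence
$$|g|_k^2\lesssim\lambda^2\dim E+\lambda R't^{3/2}\lesssim\sigma R'k^{-(n+2)/(2n+1)}(\log k)^n.$$
Now (4) gives (10), since the term $R'k^{-1/d}$ is eventually the smaller one for $n=3,4$ and the larger one for $n\ge5$.

It remains to check the hypothesis of Proposition 6.1. Let $Q$ be $K$ or $\hat Q_k$. Eventually $sB\subset\Pi Q\subset SB$, where $s=\kappa_dr^d/2$. Cauchy's surface area formula and the isoperimetric inequality bound the volume $V(Q)$ in terms of $n$ and $S$. For nonzero $x\in Q$, the Steiner symmetral of $Q$ about $x^\perp$ contains a double cone with apexes $\pm x$ and base of area at least $s$. Thus $V(Q)\ge2s\|x\|/n$, and so $Q\subset R_0B$ for some $R_0=R_0(n,s,S)$. For orthogonal unit vectors $u$ and $v$, we then have
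$$s\le b_Q(v)\le2h_Q(u)(2R_0)^{n-2},$$
so $r_0B\subset Q$ for some $r_0=r_0(n,s,S)>0$. Proposition 6.1 now gives (i) and (11). □

Any power of $\log k$ is eventually smaller than any positive multiple of $k^\gamma$, $\gamma>0$. Theorem 6.3 therefore contains Theorems 7.2, 7.5 and 7.6 of [13].
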